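# Roudneff's conjecture and its equality case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roudneff conjectured in 1991 that an arrangement of $n\ge 2d+1\ge5$ pseudohyperplanes in real projective $d$-space has at most $\sum_{i=0}^{d-2}\binom{n-1}{i}$ cells that are bounded by every pseudohyperplane. We prove this and show that only cyclic arrangements attain the bound. We prove the analogous sharp bound for $k$-neighborly reorientations of oriented matroids of rank $r$ on $n\ge 2(r-k)+1$ elements. We also show that, without a restriction on $n$, the alternating oriented matroid need not be extremal when $k\ge3$. The upper bounds use signed indicator functions of subcubes, for an arrangement and for its Gale dual, together with the adjacency operator of the hypercube.

## 1. Introduction

Consider an arrangement of $n$ pseudohyperplanes in $\mathbb{RP}^d$ with no common point. A $d$-dimensional cell is *complete* if it has a facet on every pseudohyperplane. Roudneff [R] showed that for $n\ge2d+1\ge5$ the cyclic arrangement has exactly $\sum_{i=0}^{d-2}\binom{n-1}{i}$ complete cells. He conjectured that no arrangement has more [R, Conjecture 2.2].

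### Previous results

Roudneff reduced the conjecture to $n=2d+1$, and the case $d=2$ is elementary. The following further cases were known.

- Ramírez Alfonsín [RA] proved it for $d=3$.
- Montejano and Ramírez Alfonsín [MR] proved it for Lawrence oriented matroids.
- Hernández-Ortiz, Knauer, Montejano and Scheucher [HKMS] proved it for $d=4$, by a computer check of 9,276,595 reorientation classes. They conjectured that the cyclic arrangement is the only maximizer.
- For fixed $d$ it holds asymptotically as $n\to\infty$. This is due to Bárány, Bunting, Larman and Pach [BBLP] for hyperplanes, and to Hernández and Montejano [HM] in general.

A reorientation of an oriented matroid is *$k$-neighborly* if each of its circuits has more than $k$ positive and more than $k$ negative elements. Complete cells correspond to opposite pairs of $1$-neighborly reorientations. Hernández-Ortiz, Knauer and Montejano [HKM] asked whether the alternating oriented matroid maximizes the number of $k$-neighborly reorientations. This is the *$k$-Roudneff conjecture*. It was known for special parameters, for some Lawrence oriented matroids, and asymptotically for fixed rank [HKM, HM].

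### New results

**Theorem 1.** *Let $d\ge2$ and $n\ge2d+1$. Every arrangement of $n$ pseudohyperplanes in $\mathbb{RP}^d$ has at most $\sum_{i=0}^{d-2}\binom{n-1}{i}$ complete cells. Equality holds if and only if the arrangement is cyclic.*

For the equality statement in the two cases $(d,n)=(3,7)$ and $(4,9)$, we quote the computation in [HKMS]. Nothing else in this paper depends on a computer.

**Theorem 2.** *Let $k\ge1$, $r\ge2k+1$ and $n\ge2(r-k)+1$. An oriented matroid of rank $r$ on $n$ elements has at most*
$$2\sum_{i=0}^{r-2k-1}\binom{n-1}{i}$$
*$k$-neighborly reorientations. The alternating oriented matroid attains this bound.*

For a simple arrangement, Roudneff's bound says that there are at least as many incomplete cells as vertices. This has a local strengthening.

**Theorem 3.** *In a simple arrangement of $n\ge2d+1\ge5$ pseudohyperplanes in $\mathbb{RP}^d$, one can assign to each vertex an incomplete cell containing it, so that distinct vertices receive distinct cells.*

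Finally, the alternating oriented matroid is not extremal for all $n$.

**Theorem 4.** *For each $k\ge3$ and all sufficiently large $r$, some realizable uniform oriented matroid of rank $r$ on $r+3$ elements has more $k$-neighborly reorientations than the alternating one.*

### The method

Our test functions resemble the characters of the standard modules of Lauda, Licata and Manion [LLM, §§3.6, 5]. There is one module for each vertex of a simple polarized arrangement. It is free over a polynomial ring, with generators indexed by chambers in the cube surrounding that vertex. Its projective resolution is indexed by the corresponding cube of the Gale dual arrangement. The classes of these modules form a unitriangular basis.

Setting the grading variable to $-1$ turns these cubes into signed indicator functions. We use functions of the same kind, and we order them by inclusion of zero sets instead of by an objective function. In this form they exist for every oriented matroid, and no module theory is needed.

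The cubes of the dual restrict the degrees of any function supported on the cells. The new step is to combine this restriction with the adjacency operator of the hypercube, which preserves degrees and moves supports by only one step.

## 2. Conventions

We use basic facts about oriented matroids from [BLSWZ]. Let $Q=\{\pm1\}^n$, with the Hamming distance. For a sign vector $C\in\{0,\pm1\}^n$, let
$$Q_C=\{\alpha\in Q:\alpha_i=C_i\text{ whenever }C_i\ne0\}.$$

Let $M$ be an oriented matroid of rank $r$ on $[n]$. Its set of acyclic reorientations, or *topes*, is
$$T=T(M)=Q\setminus\bigcup_{C\text{ a circuit}}Q_C .$$
Let $I_j$ be the set of $\alpha\in Q$ whose Hamming ball of radius $j$ lies in $T$. Then $I_j$ is the set of $j$-neighborly reorientations, $I_j=-I_j$, and $T=I_0\supseteq I_1\supseteq\cdots$.

An arrangement in $\mathbb{RP}^d$ gives an oriented matroid of rank $r=d+1$. Its cells are the opposite pairs in $T$, and its complete cells are the opposite pairs in $I_1$. The arrangement is simple when $M$ is uniform.

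The circuits of the *alternating* oriented matroid are the $(r+1)$-subsets of $[n]$ with alternating signs. Its topes are the vectors with at most $r-1$ sign changes. An oriented matroid, or its arrangement, is *cyclic* if it becomes alternating after relabelling and reorientation. The dual of a cyclic oriented matroid is cyclic.

The monomials $x_S=\prod_{i\in S}x_i$ form an orthonormal basis of the real functions on $Q$, for the inner product $\langle f,g\rangle=2^{-n}\sum_\alpha f(\alpha)g(\alpha)$. Write $f=\sum_S\hat f(S)x_S$. For $f\neq0$, let $\operatorname{ord}f$ and $\deg f$ be the least and the greatest $|S|$ with $\hat f(S)\ne0$. We say that $f$ has *parity* $j$ if $f(-x)=(-1)^jf(x)$. Equivalently, all its monomials have degree congruent to $j$ modulo $2$.

Let $\tau_i$ be the operator that changes the sign of $x_i$, and let $A=\sum_i\tau_i$. Then
$$Ax_S=\lambda_{|S|}\,x_S,\qquad \lambda_j=n-2j .$$
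If $j\ge1$ and $f$ is supported on $I_j$, then $\tau_if$ and $(A-\lambda)f$ are supported on $I_{j-1}$, for any scalar $\lambda$.

## 3. The upper bound

For a sign vector $C$ with zero set $Z$, define the *standard function*
$$\Delta_C=x_Z\prod_{i\notin Z}(1+C_ix_i).$$
Its support is $Q_C$, and its sign alternates along the edges of that cube. It is unitriangular with respect to the monomials:
$$\Delta_C=x_Z+\sum_{S\supsetneq Z}\Big(\prod_{i\in S\setminus Z}C_i\Big)x_S. \tag{1}$$

The following consequence of (1) is a form of the linear-algebra proof of the Sauer–Shelah lemma [FP, S]; compare also [VG].

**Lemma 5.** *If $f\ne0$ is supported on $T$, then $\deg f\ge n-r$ and $\operatorname{ord}f\le r$.*

*Proof.* Choose $Z$ with $\hat f(Z)\ne0$ and $|Z|=\deg f$. Suppose that $|Z|<n-r$. Then $[n]\setminus Z$ contains a circuit. Extend its signs arbitrarily to a sign vector $C$ with zero set $Z$. Since $Q_C\cap T=\emptyset$, equation (1) gives $0=\langle f,\Delta_C\rangle=\hat f(Z)$, a contradiction.

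For the second inequality, apply the first to $x_{[n]}f$. This function has the same support as $f$ and has degree $n-\operatorname{ord}f$. ∎

**Proposition 6.** *Let $k\ge1$, $r\ge2k+1$ and $n\ge2(r-k)+1$. If $f\ne0$ is supported on $I_k$, then $\operatorname{ord}f\le r-2k$.*

*Proof.* Put $\mu=r-2k+1\ge2$, and suppose that $\operatorname{ord}f\ge\mu$. Multiplying $f$ by a variable that occurs in a monomial of lowest degree preserves the support and lowers the order by exactly one. So we may assume that $\operatorname{ord}f=\mu$. Replacing $f$ by $f(x)+(-1)^\mu f(-x)$, we may also assume that $f$ has parity $\mu$.

Define
$$g=\prod_{j=1}^{k-1}(A-\lambda_{\mu+2j})\,f .$$
This function is supported on $I_1$. Its part of degree $\mu$ is nonzero, and all its other monomials have degree at least $\mu+2k=r+1$.

Hence $(A-\lambda_\mu)g$ is supported on $T$ and has no monomial of degree at most $r$. By Lemma 5 it is zero. So $g$ is homogeneous of degree $\mu$.

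Choose a variable $x_i$ that occurs in $g$. The function $x_i(g-\tau_ig)$ is nonzero, is supported on $T$, and has degree $\mu-1=r-2k$. Lemma 5 gives $r-2k\ge n-r$, contrary to the hypothesis on $n$. ∎

**Proof of Theorem 2.** Put $s=r-2k-1$. Let $W$ be the space of functions of parity $s$ supported on $I_k$, so that $\dim W=|I_k|/2$. Let $P$ be the span of the monomials of degrees $s,s-2,s-4,\dots$.

A nonzero element of $W$ orthogonal to $P$ would have order at least $s+2>r-2k$. By Proposition 6, the orthogonal projection $W\to P$ is therefore injective. Thus
$$\frac{|I_k|}{2}\le\sum_{j\ge0}\binom n{s-2j}=\sum_{i=0}^{s}\binom{n-1}{i}. \tag{2}$$

Changing one coordinate creates at most two sign changes. So, for the alternating oriented matroid, $I_k$ contains all $2\sum_{i\le s}\binom{n-1}{i}$ vectors with at most $s$ sign changes. ∎

Taking $k=1$ and $r=d+1$ proves Roudneff's conjecture.

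**Proof of Theorem 3.** A vertex $v$ is a pair $\pm C$ of cocircuits. Their zero set $Z_v$ has $d$ elements and determines $v$. The set $Q_C\cup Q_{-C}$ consists of the topes of the cells containing $v$. By (1),
$$\Gamma_v:=\Delta_C+\Delta_{-C}=2x_{Z_v}+(\text{monomials of degrees }d+2,d+4,\dots).$$

Every nontrivial linear combination of the $\Gamma_v$ is supported on $T$ and has order $d>r-2$. By Proposition 6, it does not vanish identically on $T\setminus I_1$.

Form the matrix $(\Gamma_v(\alpha))$, with one row for each vertex and one column $\alpha$ for each opposite pair in $T\setminus I_1$. Since all $\Gamma_v$ have parity $d$, its rows are linearly independent. A nonzero term in the expansion of a nonzero maximal minor gives the required assignment. ∎

## 4. The equality case

We first show that being cyclic can be detected on contractions.

**Lemma 7.** *Let $M$ be a uniform oriented matroid.*

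*(a) If $M$ has rank $3$ and $I_1\ne\emptyset$, then $M$ is cyclic.*

*(b) If $M$ has rank at least $4$ and corank at least $4$, and $M/e$ is cyclic for every element $e$, then $M$ is cyclic.*

*Proof.* (a) Reorient so that a complete cell is the positive tope. Number the pseudolines in the order of its sides. In the subarrangement of any four pseudolines, the positive cell is a quadrilateral whose sides occur in the same cyclic order. Each of its vertices is a cocircuit that is zero on two consecutive sides and positive on the other two. By orthogonality, the circuit on these four elements alternates.

(b) Let $N=M^*$ have rank $m$. Then $n\ge m+4\ge8$, and every deletion $N\setminus e$ is cyclic. We show that $N$ is cyclic.

A *circular ordering* is a linear order up to rotation and reversal. If a rank $m$ oriented matroid is alternating, it remains so when the order is reversed. It also remains so when the first element is moved to the end and multiplied by $(-1)^{m+1}$. So it makes sense to say that an oriented matroid is cyclic with respect to a circular ordering. Its minors are then cyclic with respect to the induced orderings. This is clear for deletions, and for a contraction one first rotates the contracted element to the end.

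The circular ordering is unique if there are at least $m+2$ elements. Indeed, any four elements are then the ground set of a rank two minor. The topes of this minor form an $8$-cycle, whose edge directions determine the circular ordering of the four elements. A circular ordering is determined by its restrictions to $4$-sets.

Let $O_e$ be the circular ordering of $N\setminus e$. By uniqueness, $O_e$ and $O_{e'}$ agree on $[n]\setminus\{e,e'\}$. Fix three elements $a,b,c$. For $e\notin\{a,b,c\}$, represent $O_e$ by the linear order that starts with $a$ and has $b$ before $c$. These linear orders agree on overlaps, and any three elements lie in one of them. So they are the restrictions of one linear order on $[n]$.

This order also induces $O_e$ for $e\in\{a,b,c\}$. Indeed, since $n\ge8$, every $4$-set avoids some $e'\notin\{a,b,c\}$.

For each $e$, choose a reorientation $\rho^e$ that makes $N\setminus e$ alternating in this order. Any two elements of $N\setminus\{e,e'\}$ lie in a common circuit, so $\rho^e=\pm\rho^{e'}$ on that set. Hence $s_{ij}=\rho^e_i\rho^e_j$ does not depend on $e\notin\{i,j\}$, and $s_{ij}s_{jl}=s_{il}$. The reorientation $\rho_i=s_{1i}$ therefore makes every $N\setminus e$ alternating. Every circuit of $N$ avoids some element, so $\rho$ makes $N$ alternating. ∎

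**Proof of the equality statement in Theorem 1.** Cyclic arrangements attain the bound by Theorem 2. Conversely, suppose that equality holds in (2), with $k=1$ and $r=d+1$. Then the projection $W\to P$ is bijective, where $P$ is spanned by the monomials of degrees $d-2,d-4,\dots$. In particular $I_1\neq\emptyset$, and no nonzero element of $P$ vanishes on $I_1$.

*Step 1: $M$ is uniform.* Suppose that a circuit $C$ has $s\le d+1$ elements. Since $I_1\ne\emptyset$, we have $s\ge4$. On $I_1$, the function $L=\sum_iC_ix_i$ takes only values in
$$J=\{s-4,\ s-6,\ \dots,\ 4-s\}.$$
So $\prod_{j\in J}(L-j)$ is a nonzero function that vanishes on $I_1$. It has parity $s-3$ and degree at most $s-3$. Multiplying it by a monomial of degree $d+1-s$ gives a nonzero element of $P$ that vanishes on $I_1$, a contradiction.

If $d=2$, Lemma 7(a) now finishes the proof. For $(d,n)=(3,7)$ and $(4,9)$, it is shown in [HKMS, §4] that the cyclic arrangement is the only simple arrangement attaining the bound. So assume that $d\ge3$, and that either $n\ge2d+2$ or $d\ge5$.

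*Step 2: averaging in one coordinate.* Let $E_e=(1+\tau_e)/2$. This operator deletes the monomials containing $x_e$, and it commutes with $A$. We claim:

$(\ast)$ If $f\in W$ and $E_ef$ has no monomial of degree less than $d$, then all monomials of $E_ef$ have degree $d$.

Indeed, $(A-\lambda_d)f$ is supported on $T$. Hence
$$(A-\lambda_d)E_ef=E_e(A-\lambda_d)f,$$
viewed as a function of the other $n-1$ variables, is supported on $T(M\setminus e)$. Its monomials have degree at least $d+2=r+1$, so it is zero by Lemma 5. This proves $(\ast)$.

Fix any set $Z$ of $d-2$ elements. Let $f\in W$ be the function whose projection to $P$ is $x_Z$. For $e\in Z$, put $h_e=E_ef$. Then $h_e$ is supported on $T$, and by $(\ast)$ all its monomials have degree $d$.

*Step 3: $h_e=0$ for all $e\in Z$.* If $n\ge2d+2$, then $d<n-r$, and this follows from Lemma 5.

Now let $n=2d+1$ and $d\ge5$. Every $(d-1)$-set $R$ is the zero set of a circuit $C$, and $\langle h_e,\Delta_C\rangle=0$. By (1),
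$$\sum_{y\notin R\cup\{e\}}C_y\,\hat f(R\cup\{y\})=0\qquad\text{for all }e\in Z\setminus R. \tag{3}$$
In particular, $C_e\hat f(R\cup\{e\})$ takes the same value for all $e\in Z\setminus R$.

Choose any three elements of $Z$ and call them $1,2,3$. It suffices to show that $h_1=0$. We consider its monomials according to whether they contain both, neither or one of $x_2,x_3$.

Let $S$ be a $(d-2)$-set disjoint from $\{1,2,3\}$. Let $C^i$ be a circuit with zero set $S\cup\{i\}$, and put $c_{ij}=\hat f(S\cup\{i,j\})$. Then
$$C^1_2c_{12}=C^1_3c_{13},\qquad C^2_3c_{23}=C^2_1c_{12},\qquad C^3_1c_{13}=C^3_2c_{23}. \tag{4}$$
The $C^i$ are cocircuits of the rank two oriented matroid $M^*/S$. If $\chi$ is its chirotope, we may choose them so that $C^i_j=\chi(i,j)=-C^j_i$. Multiplying the three equations in (4) gives $c_{12}c_{13}c_{23}=0$. These three numbers have the same absolute value, so they all vanish. Thus no monomial of $h_1$ contains both $x_2$ and $x_3$.

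It follows that $E_1(x_2x_3f)=x_2x_3h_1$ has no monomial of degree less than $d$. Since $x_2x_3f\in W$, claim $(\ast)$ shows that it has no monomial of degree $d+2$. So every monomial of $h_1$ contains $x_2$ or $x_3$. In other words, $\hat f$ vanishes on all $d$-sets disjoint from $\{1,2,3\}$.

Finally, let $R$ be a $(d-1)$-set disjoint from $\{1,2,3\}$, with circuit $C$, and put $\gamma_i=C_i\hat f(R\cup\{i\})$. Equation (3) now reads
$$\gamma_2+\gamma_3=\gamma_1+\gamma_3=\gamma_1+\gamma_2=0.$$
So all $\gamma_i$ vanish, and $h_1=0$.

*Step 4: conclusion.* By Step 3, $\tau_ef=-f$ for all $e\in Z$. So the support of $f$, and hence $I_1$, contains a subcube whose free coordinates are $Z$. Its fixed coordinates give a $1$-neighborly reorientation of $M/Z$. To see this, take a circuit $C$ of $M$ whose support contains $Z$. The point of the subcube that agrees with $C$ on $Z$ must disagree with $C$ in at least two elements of its support outside $Z$, and the same holds for $-C$.

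By Lemma 7(a), $M/Z$ is cyclic. As $Z$ was arbitrary, every rank three contraction of $M$ is cyclic. The corank $n-d-1$ is at least $4$, and it is unchanged by these contractions. Lemma 7(b) and induction on the rank show that $M$ is cyclic. ∎

## 5. Counterexamples in corank three

We prove Theorem 4. Fix $k\ge3$. Implied constants depend only on $k$.

If $M$ is uniform, each reorientation is either acyclic or totally cyclic, so $Q=T(M)\sqcup T(M^*)$. The number of $k$-neighborly reorientations of $M$ is therefore $2^n$ minus the number of points within distance $k$ of $T(M^*)$.

For a simple arrangement $\mathcal A$ of $n$ lines in $\mathbb{RP}^2$, let $U(\mathcal A)$ be the number of points of $Q$ within distance $k$ of its topes. Let $\mathcal C$ be the cyclic line arrangement. By duality, it suffices to construct, for all large $n$, a simple line arrangement $\mathcal B$ with $U(\mathcal B)<U(\mathcal C)$. Both arrangements have $\nu=n(n-1)+2$ topes.

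### 5.1 Counting by nearest topes

Order the topes linearly, and assign each point of $Q$ to the earliest of its nearest topes. Let $w(\alpha)$ be the number of points assigned to $\alpha$ that lie within distance $k$ of it. Then $U=\sum_\alpha w(\alpha)$.

Write $\alpha^S$ for $\alpha$ with the coordinates in $S$ changed. Call $S$ *bad* for $\alpha$ if $\alpha^S$ is not assigned to $\alpha$. This happens exactly when there is a tope $\alpha^D\neq\alpha$ such that either

- $|S\cap D|>|D|/2$, or
- $|S\cap D|=|D|/2$ and $\alpha^D$ is earlier than $\alpha$.

In particular, supersets of bad sets are bad.

Let $F(\alpha)$ be the set of $i$ for which $\{i\}$ is bad. It consists of the walls of $\alpha$, together with the lines separating $\alpha$ from an earlier tope at distance two. Put
$$b(x)=\sum_{j\le k}\binom xj,\qquad B=b(n-6),\qquad \kappa=\frac{n^{k-1}}{(k-1)!}.$$
Then $B=n\kappa/k+O(n^{k-1})$. For bounded $s$ we have
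$$w(\alpha)\le b(n-|F(\alpha)|),\qquad b(n-s)=B+(6-s)\kappa+O(n^{k-2}). \tag{5}$$

### 5.2 The cyclic arrangement

We show that
$$U(\mathcal C)\ge(\nu-2n)B+2\binom n{k+1}-O(n^k). \tag{6}$$

Identify a sign vector with its set of negative coordinates. The topes are then the arcs of the cycle $\mathbb Z/n$, including the empty and the full arc. Order the other arcs lexicographically by their first and last elements, taken in $\{1,\dots,n\}$. Let $\ell$ denote the size of an arc.

*Arcs with $2k<\ell<n-2k$.* Every arc within distance $2k$ of such an arc $\alpha$ is obtained by moving its two ends by at most $2k$ steps in total. So a bad set of size at most $k$ either meets $F(\alpha)$ or contains two coordinates from a fixed set of at most $8k$ coordinates. Hence
$$w(\alpha)\ge b(n-|F(\alpha)|)-O(n^{k-2}).$$
The set $F(\alpha)$ consists of four walls, and one more coordinate for each earlier arc obtained by moving one end two steps. Thus $|F(\alpha)|\le8$, and $|F(\alpha)|=6$ with $O(n)$ exceptions. These arcs contribute at least $B$ each, up to a total error of $O(n^k)$.

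*Arcs with $2\le\ell\le2k$.* Let $S$ be a $k$-set whose elements have cyclic distance more than $4k$ from each other and from the arc $\alpha$. An arc within Hamming distance $k$ of $\alpha\cup S$ meets at most one of its $k+1$ components. If it missed $\alpha$, it would miss at least $\ell+k-1>k$ elements. So it misses $S$, and must equal $\alpha$. Thus $w(\alpha)\ge B-O(n^{k-1})$. The same holds for the complements of these arcs, and there are $O(n)$ such arcs in all.

*Arcs with $\ell=1$.* Consider a $(k+1)$-set whose elements have pairwise cyclic distance more than $4k$. The arcs within Hamming distance $k$ of it are exactly its singletons. So the $n$ singletons together contribute at least $\binom n{k+1}-O(n^k)$. The same holds for their complements.

The empty and the full arc can be ignored, since $B=O(n^k)$. Adding the contributions gives (6).

### 5.3 A better arrangement

Put $m=\lfloor2n/5\rfloor$ and $t=n-2m$. For small $\varepsilon>0$, let $\mathcal B$ be defined by the linear forms
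$$\begin{aligned}
X_i&=x-iz-\varepsilon i^2y&&(1\le i\le m),\\
Y_j&=y-jz-\varepsilon j^2x&&(1\le j\le m),\\
D_c&=x-y-(c+\tfrac12)z-\varepsilon c^2(x+y)&&(c\in\mathbb Z,\ -t/2\le c<t/2).
\end{aligned}$$
For $\varepsilon=0$ these are three parallel families in the chart $z=1$, with no affine triple point. For $\varepsilon>0$, no three lines of one family meet, by the Vandermonde determinant. So $\mathcal B$ is simple for small $\varepsilon$.

*A cell with many sides.* Let $\pi$ be the sign vector with all $X_i<0$, all $Y_j>0$ and all $D_c<0$. At the point $(-\varepsilon i^2,1,-2\varepsilon i)$ we have $X_{i'}=-\varepsilon(i-i')^2$, $Y_j>0$ and $D_c<0$. So $\pi$ is a tope, and every $X_i$ is a wall of it. The points $(1,-\varepsilon j^2,-2\varepsilon j)$ show in the same way that every $Y_j$ is a wall of $-\pi$, and hence of $\pi$.

This gives $4m$ topes adjacent to $\pm\pi$. All points counted by their weights $w$ lie within distance $k+1$ of $\pm\pi$. These topes therefore contribute at most $2\binom n{k+1}+O(n^k)$ in total.

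*The other cells.* At $\varepsilon=0$, each family spans a strip. The cells of that arrangement persist for small $\varepsilon$, and new cells appear near its three multiple points. All but $O(n)$ cells of $\mathcal B$ lie in a bounded number of regions of the following two kinds.

1. *Square grids.* These are the regions lying in exactly two strips, and the three clusters of new cells. Their cells are labelled by points of $\mathbb Z^2$. For example, the new cells near $(0:1:0)$ are labelled by the pairs $(p,q)$ with $1<p\le q<m$, where $[p,q]=\{i:X_i>0\}$.

2. *The intersection of all three strips.* Here we label a cell, at $\varepsilon=0$, by
$$v=\big(\lfloor x\rfloor,\ \lfloor-y\rfloor,\ \lfloor y-x+\tfrac32\rfloor\big)\in\mathbb Z^3 .$$
The labels have coordinate sum $-1$, $0$ or $1$, and each unit square contains one cell of each kind. The number of unit squares is
$$H=mt-\frac{t^2}4+O(n)=\frac{7}{100}n^2+O(n).$$

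In both cases, a unit step in one coordinate of the label crosses one line. Each region gives two opposite sets of topes. Order each of these sets lexicographically by label, and extend to a linear order on all topes.

Call a cell *regular* if all cells of its tiling within two steps of it also belong to its region, and it is not adjacent to $\pm\pi$. Each region is a polygon of perimeter $O(n)$ in its tiling, so all but $O(n)$ cells are regular. For a regular cell with label $v$, we find the following distinct elements of $F$.

- In a square grid, there are four walls. The earlier cells $v-2e_1$ and $v-2e_2$ give two more lines. So $|F|\ge6$.
- If $v\in\mathbb Z^3$ has sum $0$, there are six walls. So $|F|\ge6$.
- If $v$ has sum $1$, there are three walls, in the directions $-e_i$. The earlier cells $v-2e_i$ give three more lines. The earlier cells $v-e_1+e_2$ and $v-e_1+e_3$ give two more. So $|F|\ge8$.
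- If $v$ has sum $-1$, there are three walls, in the directions $+e_i$. The earlier cells $v-e_1+e_3$ and $v-e_2+e_3$ give two more lines. So $|F|\ge5$.

We have $6+8+5=3\cdot6+1$. By (5), three regular cells in a unit square therefore contribute at most $3B-\kappa+O(n^{k-2})$, and so do their opposites. A regular tope in a square grid contributes at most $B+O(n^{k-2})$. Each of the $O(n)$ topes not yet counted contributes at most $b(n)=B+O(n^{k-1})$. Hence
$$U(\mathcal B)\le(\nu-4m)B-2H\kappa+2\binom n{k+1}+O(n^k). \tag{7}$$

Subtracting (7) from (6) gives
$$U(\mathcal C)-U(\mathcal B)\ \ge\ 2H\kappa-2tB-O(n^k)
=\frac{2n^{k+1}}{(k-1)!}\Big(\frac7{100}-\frac1{5k}\Big)-O(n^k).$$
Since $7/100>1/15$, this is positive for $k\ge3$ and large $n$. The dual of the oriented matroid of $\mathcal B$ proves Theorem 4. ∎

**Remark.** We do not decide whether the alternating oriented matroid is extremal for $k=1,2$ when $n\le2(r-k)$. For $k=1$ this range lies outside Roudneff's conjecture and is the subject of a question in [MR].
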